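\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Wf}{\mathbf{W}}
\newcommand{\If}{\mathbf{I}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\kf}{\mathbf{k}}
\newcommand{\uf}{\mathbf{u}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\wf}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of optimal blowup stability for three-dimensional wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

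\begin{document}

\begin{abstract}
Donninger and Wallauch showed that the explicit self-similar wave map
$\R^{1,3}\to\mathbb S^3$ is stable under corotational perturbations that are
small in the critical Sobolev space. We give a short, self-contained proof.
The linearized flow differs from the free flow by a smoother term, and this
yields the Strichartz estimates without a construction of the resolvent. Mode
stability follows from an elementary induction on Taylor coefficients at the
lightcone. We also show that the norm in the smallness hypothesis has to be
read as that of a vector field, since the scalar reading admits
counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

A wave map from Minkowski space $\R^{1,3}$ to the sphere
$\mathbb S^3\subset\R^4$ is a solution of
\begin{equation}\label{eq:wm}
\partial^\mu\partial_\mu U+(\partial^\mu U\cdot\partial_\mu U)U=0.
\end{equation}
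This equation is energy-supercritical, and smooth data can lead to a
singularity in finite time. To describe the standard example, let
\[
E(y):=\begin{pmatrix}\sin(|y|)\frac{y}{|y|}\\ \cos(|y|)\end{pmatrix},
\qquad y\in\R^3,
\]
be the exponential map at the north pole. For every $T>0$,
\[
U_*^T(t,x):=E\big(x\,u_*^T(t,x)\big),\qquad
u_*^T(t,x):=\frac{2}{|x|}\arctan\Big(\frac{|x|}{T-t}\Big),
\]
solves Eq.~\eqref{eq:wm} for $t<T$, and its gradient blows up at $(T,0)$
\cite{Sha88,TurSpe90}. Donninger and Wallauch \cite{DonWal} proved that this
blowup persists under corotational perturbations that are small only at the
scaling-critical regularity. Their argument rests on a long asymptotic analysis
of the resolvent of the linearized operator. Our purpose is to show that this
analysis can be omitted entirely.

We write $u[t]:=(u(t,.),\partial_tu(t,.))$, denote by $\B^d_R$ the open ball of
radius $R$ about $0\in\R^d$, and let
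\[
\Omega_T:=\{(t,x)\in[0,\infty)\times\R^3: t-|x|<T\}
\]
be the part of the future that the point $(T,0)$ cannot influence.

\begin{thm}\label{thm:main}
There are $\delta_0,M>0$ with the following property. Let
$\delta\in[0,\delta_0]$, let $f,g:\R^3\to\R$ be smooth and radial, and suppose
that
\begin{equation}\label{eq:small}
\big\|x\,\big[(f,g)-u_*^1[0]\big]\big\|_{H^{\frac32}\times
H^{\frac12}(\B^3_{1+\delta})}\leq\frac{\delta}{M}.
\end{equation}
Then, for some $T\in[1-\delta,1+\delta]$, there is a unique smooth wave map
$U:\Omega_T\to\mathbb S^3$ with
\[
U(0,x)=\begin{pmatrix}\sin(|x|f(x))\frac{x}{|x|}\\ \cos(|x|f(x))\end{pmatrix},
\qquad
\partial_tU(0,x)=\begin{pmatrix}\cos(|x|f(x))g(x)x\\
-\sin(|x|f(x))|x|g(x)\end{pmatrix}
\]
for all $x\in\R^3$. For $j\in\{1,2,3\}$ it satisfies
\begin{align}
\int_0^T\big\||.|^{-\frac45}\big(U(t,.)-U_*^T(t,.)\big)
\big\|^2_{L^{10}(\B^3_{T-t})}\,dt&\leq\delta^2,\label{eq:est1}\\
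\int_0^T\big\||.|^{-\frac4{15}}\big(\partial_jU(t,.)-\partial_jU_*^T(t,.)\big)
\big\|^6_{L^{\frac{30}{11}}(\B^3_{T-t})}\,dt&\leq\delta^6.\label{eq:est2}
\end{align}
\end{thm}

\subsection{Discussion}

\subsubsection{The smallness condition}
Theorem \ref{thm:main} is \cite[Theorem 1.1]{DonWal}, with one necessary change
of notation. (All references to that paper are to its arXiv version.) There,
the factor $x$ in \eqref{eq:small} is printed as $|.|$. If this is taken
literally, as a norm of scalar functions on $\R^3$, then the statement is
false. We give a counterexample in the appendix and identify the term that the
scalar norm misses.

The norm in \eqref{eq:small} is the one that the argument of \cite{DonWal}
works with. Indeed, the result is deduced there from
\cite[Theorem 1.2]{DonWal}, which assumes smallness of $(f,g)-u_*^1[0]$ in
$H^{3/2}\times H^{1/2}(\B^5_{1+\delta})$. By Lemma \ref{lem:norms} below, that
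norm is a constant multiple of the one in \eqref{eq:small}. We prove both
theorems, with all of their conclusions.

\subsubsection{Stability and optimality}
By scaling, the integrals in \eqref{eq:est1} and \eqref{eq:est2} diverge if $U$
is replaced by the constant map $E(0)$. Their finiteness therefore says that
$U$ blows up with the profile $U_*^T$. The space
$\dot H^{3/2}\times\dot H^{1/2}(\R^3)$ is invariant under the scaling of
Eq.~\eqref{eq:wm}, and the equation is ill-posed at lower regularity
\cite{ShaTah94}.

\subsubsection{Prerequisites}
We use only textbook material: basic facts on Sobolev spaces and wave
equations, the Frobenius method, and a theorem on compact perturbations of
semigroups that is stated in Section \ref{sec:semigroup}. No result of
\cite{DonWal} is used. The free Strichartz estimate and mode stability, which
are both quoted in \cite{DonWal}, are proved here.

\subsection{Related results}
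The stability of $U_*^T$ was observed numerically in \cite{BizChmTab00}. Above
the critical regularity it was proved in
\cite{Don11,DonSchAic12,CosDonXia16}, and the symmetry assumption has recently
been removed \cite{DonMos26}. The theory at critical regularity starts with
\cite{Don17} and continues in \cite{DonRao20,Wal22,DonWal22,DonWal,Wal24}; see
\cite{SanSchWal26} for global self-similar solutions. These papers obtain
Strichartz estimates by constructing the resolvent and bounding the oscillatory
integrals in its inverse Laplace transform.

Several of our ingredients are borrowed. The formulation in similarity
coordinates, the fixed point argument modulo the unstable mode, and the
subsequent choice of $T$ follow \cite{Don11,Don17,DonWal}. Compactness is used
as in \cite{Glo22a} to pass from eigenvalues to decay. Splitting off a free
wave goes back to Bourgain \cite{Bou96}. The closest precedent for our use of
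it is the work of Bringmann \cite{Bri20}, who treats the self-similar potential
acting on a random free wave as a source, but then estimates the remainder by
the Strichartz estimates of \cite{Don17}. Transferring Strichartz estimates to
equations with a potential through $L^2$ bounds in time is an idea of
Rodnianski and Schlag \cite{RodSch04}. The free radial estimate that we need is
known \cite{KlaMac93,Ste05}, and we derive it by the familiar combination of
Plancherel's theorem in time and Sobolev embedding,
cf.~\cite{HidKur08,JiaWanYu10}.

Mode stability is a theorem of Costin, Donninger, and Xia \cite{CosDonXia16}. A
shorter proof appears in \cite{CosDonGlo17}, using the quasi-solution method of
\cite{CosDonGloHua16}. From these works we take the supersymmetric partner
equation \eqref{eq:partner} and the idea, found already in \cite{Biz05}, of
studying a radius of convergence. The proof in \cite{CosDonGlo17} expands at
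the center. We expand at the lightcone, where no approximate solution is
needed. To our knowledge, this argument and the proof of Proposition
\ref{prop:linear} are new.

\subsection{Outline of the proof}
If $u(t,.)$ is radial and $r=|x|$, then $U=E(xu)$ is a wave map precisely when
$\vartheta=ru$ solves
$\vartheta_{tt}-\vartheta_{rr}-\frac2r\vartheta_r+r^{-2}\sin(2\vartheta)=0$.
Regarding $u(t,.)$ as a radial function on $\R^5$, this is the equation
\begin{equation}\label{eq:5d}
(\partial_t^2-\Delta)u=N(x,u),\qquad
N(x,a):=\frac{2|x|a-\sin(2|x|a)}{|x|^3},
\end{equation}
whose nonlinearity is smooth on $\R^5\times\R$. The similarity coordinates
\begin{equation}\label{eq:coord}
t=T-Te^{-\tau},\qquad x=Te^{-\tau}\xi
\end{equation}
identify the cone $\Gamma_T:=\{(t,x):0\le t<T,\ |x|\leq T-t\}$ with
$[0,\infty)\times\overline\B$, where $\B:=\B^5_1$. We work in the single
Strichartz space
\[
\X:=L^2\big(\R_+,W^{1,\frac{10}3}(\B)\big)\cap
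L^\infty\big(\R_+,H^{\frac32}(\B)\big).
\]

\begin{thm}\label{thm:5d}
There are $\varepsilon_0,C_0>0$ with the following property. Let
$\varepsilon\in[0,\varepsilon_0]$ and $1+C_0\varepsilon\leq R\leq2$, and let
$f,g\in C^\infty(\overline{\B^5_R})$ be real and radial with
\[
\|(f,g)-u_*^1[0]\|_{H^{\frac32}\times H^{\frac12}(\B^5_R)}\leq\varepsilon.
\]
Then, for some $T$ with $|T-1|\leq C_0\varepsilon$, Eq.~\eqref{eq:5d} has a
unique smooth solution $u$ on $\Gamma_T$ with $u[0]=(f,g)$. It is radial, and
$\phi(\tau,\xi):=(T-t)(u-u_*^T)(t,x)$ satisfies
$\|\phi\|_\X\leq C_0\varepsilon$.
\end{thm}

With $R=1+\delta$ and $\varepsilon=\delta/M$, this contains
\cite[Theorem 1.2]{DonWal}, by \eqref{eq:X} below. The proof has three steps.
\begin{itemize}
\item In $H^2\times H^1(\B)$, half a derivative above scaling, the free flow
decays exponentially and the potential $V$ is a compact perturbation. By mode
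stability, the linearized flow decays as well, except in one direction.
\item For critical data we subtract the free wave $v$. The remainder is driven
by $Vv$, which is square integrable in time with values in $H^1(\B)$. The first
step thus bounds the remainder in $L^2H^2\cap L^\infty H^2$, and this space
embeds into $\X$.
\item H\"older's inequality controls the nonlinearity in $\X$. The solution is
then found by a contraction and $T$ by the intermediate value theorem.
\end{itemize}

\section{Transformations and semigroup theory}\label{sec:semigroup}

Radial functions are identified with their profiles, and $\rho:=|\xi|$. By
Whitney's theorem on even functions, smoothness of a radial function does not
depend on the dimension in which it is viewed. The $H^s$ norm on a ball is the
infimum of the norms of all extensions to the whole space. Function spaces
without a specified domain are taken over $\B$, and $\Hc^s$ is the radial
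subspace of $H^s\times H^{s-1}$. We will use the Sobolev embeddings
\begin{equation}\label{eq:sob}
\begin{gathered}
H^2\subset W^{1,\frac{10}3}\subset L^{10},\qquad
W^{1,\frac{10}3}\subset H^1\subset L^{\frac{10}3},\\
H^{\frac32}\subset W^{1,\frac52}\subset L^5,\qquad
W^{1,\frac53}\subset H^{\frac12},
\end{gathered}
\end{equation}
and Hardy's inequality $\|\rho^{-1}a\|_{L^p}\lesssim\|a\|_{W^{1,p}}$ for
$1<p<5$. Since $\frac{11}{30}=\frac13\cdot\frac3{10}+\frac23\cdot\frac25$,
H\"older's inequality and \eqref{eq:sob} give
\begin{equation}\label{eq:X}
\|\phi\|_{L^2(\R_+,L^{10})}+\|\phi\|_{L^6(\R_+,W^{1,\frac{30}{11}})}
\lesssim\|\phi\|_\X.
\end{equation}

In the coordinates \eqref{eq:coord}, the pair
$\Psi=(\psi,\psi_2):=((T-t)u,(T-t)^2\partial_tu)$ turns Eq.~\eqref{eq:5d} into
\begin{equation}\label{eq:sim}
\partial_\tau\Psi=\Lf_0\Psi+\begin{pmatrix}0\\N(\psi)\end{pmatrix},\qquad
\Lf_0\uf:=\begin{pmatrix}u_2-u_1-\xi\cdot\nabla u_1\\
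\Delta u_1-2u_2-\xi\cdot\nabla u_2\end{pmatrix},
\end{equation}
where $N(\psi)$ stands for $\xi\mapsto N(\xi,\psi(\xi))$. The solution $u_*^T$
becomes the equilibrium
\[
\Psi_*=(\psi_*,\psi_{*,2})
=\Big(\frac{2\arctan\rho}{\rho},\frac2{1+\rho^2}\Big).
\]
Since $\partial_aN(\xi,a)=4\rho^{-2}\sin^2(\rho a)$, the linearization at
$\Psi_*$ is
\[
\Lf:=\Lf_0+\Lf',\qquad \Lf'\uf:=(0,Vu_1),\qquad V:=\frac{16}{(1+\rho^2)^2}.
\]

The free flow is obtained by restriction. Given $\ff\in\Hc^s$, choose a radial
extension to $\R^5$ of comparable norm, let $u$ be the free wave with these
data, and put
\begin{equation}\label{eq:S0}
[\Sf_0(\tau)\ff](\xi):=\big(e^{-\tau}u,\ e^{-2\tau}\partial_tu\big)
(1-e^{-\tau},e^{-\tau}\xi),\qquad\xi\in\B.
\end{equation}

\begin{lem}\label{lem:S0}
For every $s\geq1$, $\Sf_0$ is a strongly continuous semigroup on $\Hc^s$. Its
generator acts as $\Lf_0$ in the sense of distributions and has a domain
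containing $\Hc^{s+1}$. For $s\in\{\frac32,2\}$ we have
$\|\Sf_0(\tau)\|_{\Hc^s\to\Hc^s}\lesssim e^{(\frac32-s)\tau}$.
\end{lem}

\begin{proof}
By finite speed of propagation, \eqref{eq:S0} does not depend on the extension.
The semigroup law then follows from the invariance of the wave equation under
scaling and time translation. Strong continuity is inherited from the wave
group and the dilations, and differentiation at $\tau=0$ identifies the
generator. The free wave conserves the $\dot H^s\times\dot H^{s-1}(\R^5)$ norm,
and the rescaling in \eqref{eq:S0} multiplies this norm by
$e^{(\frac32-s)\tau}$. For $1\le s<\frac52$ it dominates the $\Hc^s$ norm of the
restriction to $\B$, by Sobolev's inequality.
\end{proof}

For $\ff\in\Hc^s$ and radial $h\in L^1_{\rm loc}([0,\infty),H^{s-1})$ we write
\[
\Wf(\ff,h)(\tau):=\Sf_0(\tau)\ff+\int_0^\tau\Sf_0(\tau-\sigma)(0,h(\sigma))
\,d\sigma .
\]
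This function belongs to $C([0,\infty),\Hc^s)$, and the integral form of
Eq.~\eqref{eq:sim} is $\Psi=\Wf(\Psi(0),N(\psi))$.

The operator $\Lf'$ is compact on $\Hc^2$, because $H^2\subset H^1$ is a compact
embedding. Thus $\Lf$ generates a semigroup $\Sf$ on $\Hc^2$, and by Lemma
\ref{lem:S0} the following standard result on quasi-compact semigroups applies
to it.

\begin{thm}[{\cite[Section V.3]{EngNag00}}]\label{thm:EN}
Let $A$ generate an exponentially decaying, strongly continuous semigroup on a
complex Banach space and let $K$ be compact. Then the spectrum of $A+K$ in
$\{\Re\lambda\geq0\}$ consists of finitely many isolated eigenvalues of finite
algebraic multiplicity. On the kernel of the associated Riesz projection, the
semigroup generated by $A+K$ decays exponentially in operator norm.
\end{thm}

\section{ODE analysis}

The equation $(\Lf-\lambda)\uf=\ff$ gives
\begin{equation}\label{eq:reduce}
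u_2=(\lambda+1+\rho\partial_\rho)u_1+f_1,\qquad
\Ac_\lambda u_1=f_2+(\lambda+2+\rho\partial_\rho)f_1,
\end{equation}
where
\[
\Ac_\lambda:=(1-\rho^2)\partial_\rho^2+\Big(\frac4\rho-2(\lambda+2)\rho\Big)
\partial_\rho-(\lambda+1)(\lambda+2)+V.
\]
One checks that $\Lf\gf=\gf$ for
\[
\gf=(g_1,g_2):=\Big(\frac1{1+\rho^2},\frac2{(1+\rho^2)^2}\Big).
\]
We show that there is no other unstable mode.

\begin{prop}\label{prop:mode}
Let $\Re\lambda\geq0$ and let $u\in H^2$ be a nonzero radial solution of
$\Ac_\lambda u=0$. Then $\lambda=1$ and $u$ is a multiple of $g_1$.
\end{prop}

\begin{proof}
With $z:=\rho^2$ and $q:=\frac4{1+z}$, the equation reads
\begin{equation}\label{eq:ode}
4z(1-z)u''+\big(10-(4\lambda+10)z\big)u'
-\big((\lambda+1)(\lambda+2)-q^2\big)u=0.
\end{equation}

\emph{Step 1: $u$ is holomorphic for $|1-z|<2$.}
The Frobenius indices at $z=0$ are $0$ and $-\frac32$. Since
$\rho^{-3}\notin L^2(\B)$, $u$ is holomorphic at $0$. The indices at $z=1$ are
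$0$ and $1-\lambda$. A solution that is not holomorphic there has leading
singular term $(1-z)^{1-\lambda}$ if $\lambda\notin\{0,1\}$, and
$(1-z)^{1-\lambda}\log(1-z)$ if $\lambda\in\{0,1\}$. In each case
$|u''|\gtrsim(1-z)^{-1}$ as $z\to1-$, which is impossible for $u\in H^2$. So
$u$ is holomorphic near $[0,1]$. The disc $|1-z|<2$ contains no further
singular point of Eq.~\eqref{eq:ode}, and hence $u$ extends holomorphically to
all of it.

\emph{Step 2: the partner equation.}
Set $\alpha:=\lambda+1-q$, $\beta:=(\lambda+2)z-1-q$, and
\[
D_1:=2(1-z)\partial_z-\alpha,\qquad D_2:=2z(1-z)\partial_z-\beta.
\]
We have $zq=4-q$, $q'=-\frac14q^2$, and
\[
\alpha\beta=(\lambda-1)^2-(1-z)\big[(\lambda+1)(\lambda+2)-2q-\tfrac12q^2\big].
\]
Multiplying out with these identities shows that Eq.~\eqref{eq:ode}, times
$1-z$, is $D_2D_1u=(\lambda-1)^2u$. Therefore $y:=D_1u$ satisfies
$D_1D_2y=(\lambda-1)^2y$. After division by $1-z$, this is
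\begin{equation}\label{eq:partner}
4z(1-z)y''+\big(14-(4\lambda+14)z\big)y'
-\big((\lambda+2)(\lambda+3)-2q\big)y=0.
\end{equation}
It suffices to prove that $y=0$. For then $(\lambda-1)^2u=D_2y=0$ forces
$\lambda=1$, and $D_1u=0$ becomes $(1+z)u'+u=0$.

\emph{Step 3: expansion at the lightcone.}
By Step 1, $y=\sum_{n\geq0}a_n(1-z)^n$ with radius of convergence at least $2$.
Insert this series and $2q=4\sum_{k\geq0}2^{-k}(1-z)^k$ into
Eq.~\eqref{eq:partner}. With $\mu:=n+\lambda$, the coefficient of $(1-z)^n$
gives
\begin{equation}\label{eq:rec}
4(n+1)\mu\,a_{n+1}=\big[\mu^2+(2n+5)\mu+n^2+5n+2\big]a_n
-4\sum_{k=1}^n2^{-k}a_{n-k}.
\end{equation}
We claim that
\begin{equation}\label{eq:ratio}
|a_{n+1}|\geq\tfrac34|a_n|\qquad\text{for all }n\geq0.
\end{equation}
For $n=0$ we have $4\lambda a_1=(\lambda^2+5\lambda+2)a_0$. If $\lambda=0$, then
$a_0=0$. Otherwise $\Re(\lambda+5+2/\lambda)\geq5$, so $4|a_1|\geq5|a_0|$.

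Now let $n\geq1$ and assume \eqref{eq:ratio} for all smaller indices. Then
$|a_{n-k}|\leq(\frac43)^k|a_n|$, so the last term in \eqref{eq:rec} has modulus
at most $4\sum_{k\geq1}(\frac23)^k|a_n|=8|a_n|$. Moreover,
$\Re\mu\geq n\geq1$, $\Re\mu^{-1}\geq|\mu|^{-2}$, and $n^2+5n+2\geq8$. We divide
\eqref{eq:rec} by $\mu$ and bound the modulus of the resulting coefficient of
$a_n$ from below by its real part. This yields
\[
4(n+1)|a_{n+1}|\geq\Big(3n+5+\frac8{|\mu|^2}-\frac8{|\mu|}\Big)|a_n|
\geq(3n+3)|a_n|,
\]
because $8s^2-8s\geq-2$ for real $s$. The claim follows.

If some $a_n$ were nonzero, then by \eqref{eq:ratio} the radius of convergence
would be at most $\frac43<2$. Hence $y=0$.
\end{proof}

\begin{prop}\label{prop:dich}
There are $\omega>0$ and a bounded projection $\Pf$ of $\Hc^2$ onto the span of
$\gf$, commuting with $\Sf(\tau)$ and with complex conjugation, such that
\[
\Sf(\tau)\Pf=e^\tau\Pf,\qquad
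\|\Sf(\tau)(\If-\Pf)\|_{\Hc^2\to\Hc^2}\lesssim e^{-\omega\tau}
\qquad(\tau\geq0).
\]
\end{prop}

\begin{proof}
Let $\Pf$ be the Riesz projection from Theorem \ref{thm:EN}. It commutes with
conjugation because $\Lf$ is real. By \eqref{eq:reduce} and Proposition
\ref{prop:mode}, the only eigenvalue with $\Re\lambda\geq0$ is $1$, and its
eigenspace is spanned by $\gf$. It remains to exclude a solution
$\uf\in\Hc^2$ of $(\Lf-1)\uf=\gf$. By \eqref{eq:reduce}, it would satisfy
\[
\Ac_1u_1=\frac{5+\rho^2}{(1+\rho^2)^2}>0.
\]
Now $\Ac_1u=\operatorname{div}\big(\nabla u-\xi(\xi\cdot\nabla u)\big)+(V-6)u$,
and the vector field in parentheses is tangent to $\partial\B$. Green's formula
thus has no boundary terms and gives
$\int_\B g_1\Ac_1u_1=\int_\B u_1\Ac_1g_1=0$. This is impossible, as $g_1>0$.
\end{proof}

\section{Strichartz estimates}

\subsection{The free flow}
Up to a constant factor, the Fourier transform of a radial function $h$ on
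$\R^5$ at a frequency of length $s$ is
\begin{equation}\label{eq:hankel}
\int_0^\infty h(r)J(rs)r^4\,dr,\qquad J(z):=\frac{\sin z-z\cos z}{z^3}.
\end{equation}
Note that $|J'(z)|+|J''(z)|\lesssim\langle z\rangle^{-2}$, where
$\langle z\rangle:=\sqrt{1+z^2}$.

\begin{lem}\label{lem:free}
For $\ff\in\Hc^{\frac32}$ and radial $h\in L^1(\R_+,H^{\frac12})$ we have
\[
\|[\Wf(\ff,h)]_1\|_\X\lesssim\|\ff\|_{\Hc^{\frac32}}
+\|h\|_{L^1(\R_+,H^{\frac12})}.
\]
\end{lem}

\begin{proof}
By Minkowski's inequality we may take $h=0$, and the $L^\infty H^{3/2}$ bound
is part of Lemma \ref{lem:S0}. Let $u$ be as in \eqref{eq:S0} and
$t=1-e^{-\tau}$. Sobolev's inequality on $\R^5$ and scaling give
\[
\|[\Sf_0(\tau)\ff]_1\|^2_{W^{1,\frac{10}3}}\lesssim
e^{-\tau}\|\partial_ru(t,.)\|^2_{L^{\frac{10}3}(\R^5)}.
\]
Since $dt=e^{-\tau}d\tau$, it suffices to show that radial free waves satisfy
\begin{equation}\label{eq:radial}
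\int_\R\|\partial_ru(t,.)\|^2_{L^{\frac{10}3}(\R^5)}\,dt\lesssim
\|u[0]\|^2_{\dot H^{\frac32}\times\dot H^{\frac12}(\R^5)}.
\end{equation}
By density, we may assume that the Fourier transforms of the data are smooth
and compactly supported away from $0$. Fourier inversion gives
\[
\partial_ru(t,r)=\int_\R e^{its}J'(r|s|)b(s)\,ds,
\]
where $b(\pm s)=c\,s^5\big(\widehat u(0,s)\mp
is^{-1}\partial_t\widehat u(0,s)\big)$ for $s>0$. In particular,
$\int_\R|b(s)|^2|s|^{-3}ds$ is comparable to the right-hand side of
\eqref{eq:radial}.

Let $I:=(1,2)$. We split $\R^5$ into dyadic shells and use
$\ell^2\subset\ell^{10/3}$ and the one-dimensional embedding
$H^{1/5}(I)\subset L^{10/3}(I)$ to obtain
\[
\|\partial_ru(t,.)\|^2_{L^{\frac{10}3}(\R^5)}\lesssim\sum_{R\in2^{\mathbb Z}}
R^3\|(\partial_ru)(t,R\,.)\|^2_{H^{\frac15}(I)}.
\]
For $z>0$ the function $J'(z\,.)$ is $O(\langle z\rangle^{-2})$ in $L^2(I)$ and
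$O(\langle z\rangle^{-1})$ in $H^1(I)$. Hence it is
$O(\langle z\rangle^{-9/5})$ in $H^{1/5}(I)$. By Plancherel's theorem in $t$,
applied to $H^{1/5}(I)$-valued functions, the left-hand side of
\eqref{eq:radial} is therefore bounded by a constant times
\[
\int_\R|b(s)|^2\sum_{R\in2^{\mathbb Z}}R^3\langle Rs\rangle^{-\frac{18}5}\,ds
\lesssim\int_\R|b(s)|^2|s|^{-3}\,ds.\qedhere
\]
\end{proof}

\subsection{The linearized flow}
The next proposition replaces Sections 3--6 and the appendix of \cite{DonWal}.
It says that the linearized equation has a solution in $\X$ once a suitable
multiple of $\gf$ is removed from the data.

\begin{prop}\label{prop:linear}
To all $\ff\in\Hc^{\frac32}$ and radial $h\in L^1(\R_+,H^{\frac12})$ one can
assign, linearly, a number $\ell=\ell(\ff,h)$ and a function
$\Phi\in C([0,\infty),\Hc^{\frac32})$, with first component $\phi=K(\ff,h)$,
such that
\begin{gather}
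\Phi=\Wf(\ff-\ell\gf,\ V\phi+h),\label{eq:lin}\\
|\ell|+\|\phi\|_\X\lesssim\|\ff\|_{\Hc^{\frac32}}
+\|h\|_{L^1(\R_+,H^{\frac12})}.\notag
\end{gather}
Both $\ell$ and $\Phi$ are real if $\ff$ and $h$ are, and $\ell(\gf,0)=1$.
\end{prop}

\begin{proof}
Put $\vf:=\Wf(\ff,h)$ and $\kf:=(0,Vv_1)$. The norm of $\Hc^2$ measures the
second component only in $H^1$, and $W^{1,10/3}\subset H^1$. Therefore
\[
\|\kf\|_{L^2(\R_+,\Hc^2)}\lesssim\|v_1\|_\X.
\]
Define
\[
\wf(\tau):=\int_0^\tau\Sf(\tau-\sigma)(\If-\Pf)\kf(\sigma)\,d\sigma
-\int_\tau^\infty e^{\tau-\sigma}\Pf\kf(\sigma)\,d\sigma.
\]
Then $\wf(0)$ is a multiple of $\gf$, and we define $\ell$ by
$\wf(0)=-\ell\gf$. By Proposition \ref{prop:dich}, $\wf$ is the convolution of
$\kf$ with a kernel that decays exponentially in operator norm. Young's
inequality and $H^2\subset W^{1,10/3}\cap H^{3/2}$ give
\[
|\ell|+\|w_1\|_\X\lesssim\|\wf\|_{L^2(\R_+,\Hc^2)}
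+\sup_{\tau\geq0}\|\wf(\tau)\|_{\Hc^2}\lesssim\|v_1\|_\X.
\]
By Lemma \ref{lem:free}, $\Phi:=\vf+\wf$ satisfies the asserted estimate.

By construction,
$\wf(\tau)=\Sf(\tau)\wf(0)+\int_0^\tau\Sf(\tau-\sigma)\kf(\sigma)d\sigma$.
Inserting the identity
$\Sf(\tau)=\Sf_0(\tau)+\int_0^\tau\Sf_0(\tau-\sigma)\Lf'\Sf(\sigma)d\sigma$
turns this into $\wf=\Wf(-\ell\gf,Vw_1+Vv_1)$. Adding $\vf$ yields
\eqref{eq:lin}. All operations above preserve real-valuedness.

Finally, let $(\ff,h)=(\gf,0)$. By Gronwall's inequality, the only continuous
solution of Eq.~\eqref{eq:lin} is $\Phi(\tau)=(1-\ell)e^\tau\gf$. Since
$\phi\in\X$, we must have $\ell=1$.
\end{proof}

\section{Nonlinear theory}

From now on all functions on $\B$ are real and radial. We set
\[
Q(\phi):=N(\psi_*+\phi)-N(\psi_*)-V\phi .
\]

\begin{lem}\label{lem:nonlin}
For all $\phi,\widetilde\phi$ in the unit ball of $\X$,
\[
\|Q(\phi)-Q(\widetilde\phi)\|_{L^1(\R_+,H^{\frac12})}\lesssim
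\big(\|\phi\|_\X+\|\widetilde\phi\|_\X\big)\|\phi-\widetilde\phi\|_\X.
\]
\end{lem}

\begin{proof}
The function $n(\xi,a):=\partial_a^2N(\xi,a)=4\rho^{-1}\sin(2\rho a)$ satisfies
$|n|\leq8|a|$, $|\partial_an|\leq8$, and $|\nabla_\xi n|\leq16|a|/\rho$. By
Hardy's inequality, $\|n(a)\|_{W^{1,5/2}}\lesssim\|a\|_{W^{1,5/2}}$ for every
function $a$. Since
$\frac35=\frac25+\frac1{10}+\frac1{10}=\frac15+\frac3{10}+\frac1{10}$, the
product rule, H\"older's inequality, and \eqref{eq:sob} yield
\[
\|n(a)bc\|_{H^{\frac12}}\lesssim\|n(a)bc\|_{W^{1,\frac53}}\lesssim
\|a\|_{H^{\frac32}}\|b\|_{W^{1,\frac{10}3}}\|c\|_{W^{1,\frac{10}3}}.
\]
With $\phi_s:=s\phi+(1-s)\widetilde\phi$ we have
\[
Q(\phi)-Q(\widetilde\phi)=\int_0^1\!\!\int_0^1n(\psi_*+s'\phi_s)\,\phi_s\,
(\phi-\widetilde\phi)\,ds'\,ds.
\]
The claim follows from the previous estimate and the Cauchy--Schwarz inequality
in $\tau$.
\end{proof}

\begin{lem}\label{lem:reg}
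Let $\ff$ be smooth on $\overline\B$. Suppose that
$\Psi\in C([0,\infty),\Hc^{\frac32})$ has first component
$\psi\in L^2_{\rm loc}([0,\infty),W^{1,\frac{10}3})$ and satisfies
$\Psi=\Wf(\ff,N(\psi))$. Then $\Psi$ is a smooth solution of
Eq.~\eqref{eq:sim} on $[0,\infty)\times\overline\B$.
\end{lem}

\begin{proof}
For integers $k\geq3$ we have $H^k\subset L^\infty$, so $N$ maps $H^k$ to itself
and is Lipschitz on bounded sets. Picard iteration therefore gives a maximal
solution $\widetilde\Psi\in C([0,\tau_*),\Hc^3)$ of the same integral equation,
which is unbounded if $\tau_*<\infty$. If
$\widetilde\Psi\in C([0,\tau_*),\Hc^k)$ for some $k\geq3$, then
$(0,N(\widetilde\psi))$ is continuous in $\Hc^{k+1}$, and hence so is
$\widetilde\Psi$. Thus $\widetilde\Psi$ is continuous in every $\Hc^k$. It then
solves Eq.~\eqref{eq:sim}, which shows that it is smooth in $\tau$ as well.

From $|\partial_aN|\leq4a^2$ we get
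\[
\|N(\psi)-N(\widetilde\psi)\|_{L^2}\lesssim
\big(\|\psi\|^2_{L^{10}}+\|\widetilde\psi\|^2_{L^{10}}\big)
\|\psi-\widetilde\psi\|_{H^1}.
\]
Gronwall's inequality in $\Hc^1$ shows that $\widetilde\Psi=\Psi$ on
$[0,\tau_*)$.

It remains to prove $\tau_*=\infty$. Write $N(\xi,a)=a^3H(a\xi)$ with
$H(y):=|y|^{-3}(2|y|-\sin(2|y|))$. The function $H$ is smooth on $\R^5$, and it
is $O(\langle y\rangle^{-2})$ together with all its derivatives. Hence
$|\partial_a^j\nabla_\xi^kN|\lesssim|a|^{3-j+k}$ for $j+k\leq2$, and
\[
|N(\psi)|\lesssim|\psi|^3,\qquad
|\nabla^2[N(\psi)]|\lesssim\psi^2|\nabla^2\psi|+|\psi||\nabla\psi|^2+|\psi|^5.
\]
We apply H\"older's inequality with $\frac12=\frac1{10}+\frac1{10}+\frac3{10}$,
the embeddings \eqref{eq:sob}, and
$\|\psi\|_{L^{10}}^3\lesssim\|\psi\|_{H^2}^3\lesssim
\|\psi\|_{H^{3/2}}^2\|\psi\|_{H^3}$. The result is
\[
\|N(\psi)\|_{H^2}\lesssim\big(1+\|\psi\|^2_{H^{\frac32}}\big)
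\|\psi\|^2_{W^{1,\frac{10}3}}\|\psi\|_{H^3}.
\]
The factor in front of $\|\psi\|_{H^3}$ is locally integrable on $[0,\infty)$
by assumption. By Gronwall's inequality, $\widetilde\Psi$ stays bounded in
$\Hc^3$ on bounded intervals, so $\tau_*=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:5d}}
Let $T\leq R$ be close to $1$. In the coordinates \eqref{eq:coord}, the initial
perturbation is
\[
\ff_T:=\big(Tf(T.),T^2g(T.)\big)-\Psi_*,
\]
which depends continuously on $T$ in $\Hc^{3/2}$. In the case
$(f,g)=u_*^1[0]$, the first term equals
$\big(\frac2\rho\arctan(T\rho),\frac{2T^2}{1+T^2\rho^2}\big)$. At $T=1$ this
pair has the value $\Psi_*$ and the $T$-derivative $2\gf$. In the general case
we therefore have
\begin{equation}\label{eq:data}
\|\ff_T-2(T-1)\gf\|_{\Hc^{\frac32}}\lesssim\varepsilon+(T-1)^2 .
\end{equation}
Here and below the implicit constants are absolute.

By Proposition \ref{prop:linear} and Lemma \ref{lem:nonlin}, the map
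$\phi\mapsto K(\ff_T,Q(\phi))$ is a $\frac12$-contraction of a fixed small ball
in $\X$, provided $\varepsilon+|T-1|$ is small. Its fixed point $\phi_T$
depends continuously on $T$ and satisfies
$\|\phi_T\|_\X\lesssim\varepsilon+|T-1|$. Consequently,
$m(T):=\ell(\ff_T,Q(\phi_T))$ is real and continuous. From $\ell(\gf,0)=1$,
\eqref{eq:data}, and Lemma \ref{lem:nonlin} we obtain
\[
|m(T)-2(T-1)|\leq C_1\big(\varepsilon+(T-1)^2\big)
\]
with an absolute constant $C_1$. We take $C_0\geq C_1$ and $\varepsilon_0$ small,
in particular $\varepsilon_0\leq C_1^{-2}$. Then
$m(1-C_1\varepsilon)\leq0\leq m(1+C_1\varepsilon)$, so $m(T)=0$ for some $T$
with $|T-1|\leq C_1\varepsilon$.

For this $T$, Eq.~\eqref{eq:lin} reads $\Phi=\Wf(\ff_T,V\phi_T+Q(\phi_T))$.
Adding $\Psi_*=\Wf(\Psi_*,N(\psi_*))$, we see that $\Psi:=\Psi_*+\Phi$ satisfies
\[
\Psi=\Wf\big((Tf(T.),T^2g(T.)),N(\psi)\big).
\]
By Lemma \ref{lem:reg}, $\Psi$ is smooth. Undoing the change of coordinates
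gives a smooth radial solution $u$ on $\Gamma_T$, and
$\|\phi_T\|_\X\leq C_0\varepsilon$ if $C_0$ is chosen large enough. Smooth
solutions in a backward cone are unique by the usual energy argument. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We first relate the norms in three and five dimensions. Statements of this kind
are well known, cf.~\cite{ShaTah94,Glo22b}.

\begin{lem}\label{lem:norms}
There is a $c>0$ such that $\|h\|_{H^s(\B^5_R)}=c\,\|xh\|_{H^s(\B^3_R)}$ for
all $s\geq0$, $R>0$, and smooth radial $h$.
\end{lem}

\begin{proof}
Consider first the whole space. The radial Fourier transform on $\R^3$ has the
kernel $\sin z/z$, whose derivative is $-zJ(z)$. Differentiating under the
integral, we find that the Fourier transform of $xh$ at $\eta\in\R^3$ is a
constant times $\eta$ times the integral \eqref{eq:hankel} at frequency
$|\eta|$. As $|\eta|^2\cdot|\eta|^2d|\eta|=|\eta|^4d|\eta|$, Plancherel's
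theorem gives $\|h\|_{H^s(\R^5)}=c\|xh\|_{H^s(\R^3)}$.

On balls, it suffices to consider symmetric extensions. Indeed, if $Y$ extends
$xh$, then the average of $A^{-1}Y(A\,.)$ over $A\in O(3)$ is an extension of
the form $x\widetilde h$ with $\widetilde h$ radial, and its norm is no larger.
Likewise, extensions of $h$ can be averaged over $O(5)$.
\end{proof}

Now assume \eqref{eq:small}. For $M$ large and $\delta_0$ small, Theorem
\ref{thm:5d} applies with $R=1+\delta$ and $\varepsilon=c\delta/M$. It provides
$T\in[1-\delta,1+\delta]$ and a solution $u$ on $\Gamma_T$ with
$\|\phi\|_\X\lesssim\delta/M$.

\subsubsection*{Extension to $\Omega_T$}
For $r>0$, Eq.~\eqref{eq:5d} is equivalent to
\begin{equation}\label{eq:1d}
v_{tt}-v_{rr}=-r^{-1}\sin(2v/r),\qquad v:=r^2u.
\end{equation}
On any closed characteristic triangle in $\{r>0\}$, the right-hand side is
smooth and globally Lipschitz in $v$. Picard iteration in d'Alembert's formula
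thus gives existence and uniqueness of smooth solutions on the whole triangle.
In particular, smooth data on $\{r>0\}$ at a time $t_k$ determine a unique
smooth solution on $\Delta_k:=\{t\geq t_k,\ r>t-t_k\}$.

Take $t_k:=T-(\frac23)^kT$ and suppose that $u$ has been extended to all
$r\geq0$ up to time $t_k$. For $k=0$ this extension is given by the data. Solve
Eq.~\eqref{eq:1d} on $\Delta_k$. By uniqueness, the result agrees with the
previously constructed solution wherever both are defined. The sets $\Delta_k$
and $\{r<T-t\}$ cover the strip $t_k\leq t\leq t_{k+1}$, because $t-t_k<T-t$
there. Hence the induction continues, and we obtain a smooth solution on
\[
\Gamma_T\cup\bigcup_{k\geq0}\Delta_k=\{t\geq0,\ t-r<T\}.
\]
Thus $U:=E(xu)$ is a smooth wave map on $\Omega_T$ with the prescribed data. It
is the only one, since $\Omega_T$ is a union of closed backward cones and smooth
solutions of Eq.~\eqref{eq:wm} are unique in each of them.

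\subsubsection*{The estimates}
In the coordinates \eqref{eq:coord}, now with $\xi\in\B^3_1$, the difference
$U-U_*^T$ equals $Z:=E(\xi\psi_*+\xi\phi)-E(\xi\psi_*)$. The first and second
derivatives of $E$ are bounded, and so is $\nabla(\xi\psi_*)$. Hence
\[
|Z|\lesssim\rho|\phi|,\qquad|\nabla_\xi Z|\lesssim\rho|\partial_\rho\phi|+|\phi|.
\]
In both of the following norms, the powers of $\rho$ convert the measure
$\rho^2d\rho$ into $\rho^4d\rho$. With Hardy's inequality we get
\[
\|\rho^{-\frac45}Z\|_{L^{10}(\B^3_1)}\lesssim\|\phi\|_{L^{10}(\B^5_1)},\qquad
\|\rho^{-\frac4{15}}\nabla_\xi Z\|_{L^{\frac{30}{11}}(\B^3_1)}\lesssim
\|\phi\|_{W^{1,\frac{30}{11}}(\B^5_1)}.
\]
Returning to the variable $x$ multiplies the left-hand sides by $(T-t)^{-1/2}$
and $(T-t)^{-1/6}$, respectively, and $d\tau=dt/(T-t)$. By \eqref{eq:X}, the
integrals in \eqref{eq:est1} and \eqref{eq:est2} are therefore at most
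$(C\delta/M)^2$ and $(C\delta/M)^6$ for an absolute constant $C$. Choosing
$M\geq C$ completes the proof. \qed

\appendix
\section{The scalar reading of the smallness condition}

We first compare the two readings. For smooth radial $h$ and $1\le R\le2$, we
have on $\B^3_R$
\[
\|xh\|_{H^{\frac12}}\simeq\big\||x|h\big\|_{H^{\frac12}},\qquad
\|xh\|_{H^{\frac32}}\simeq\big\||x|h\big\|_{H^{\frac32}}+\|h\|_{H^{\frac12}}.
\]
Indeed, multiplication by $\nu:=x/|x|$ is bounded on $L^2$ and, by Hardy's
inequality, on $H^1$. It is therefore bounded on $H^{1/2}$, which gives the
first relation. The second follows from the identity
$\partial_i(x_kh)=\nu_k\partial_i(|x|h)+(\delta_{ik}-\nu_i\nu_k)h$, its
contraction with $\nu_k$, and its trace. So, up to the value of $M$, condition
\eqref{eq:small} is the scalar condition together with smallness of
$f-u_*^1(0,.)$ in $H^{1/2}(\B^3_{1+\delta})$. The latter cannot be dropped.

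\begin{prop}
For all $\delta\in(0,\frac12]$ and $M>0$ there are smooth radial $f,g$ with
\[
\big\||x|\,\big[(f,g)-u_*^1[0]\big]\big\|_{H^{\frac32}\times
H^{\frac12}(\B^3_{1+\delta})}\leq\frac\delta M
\]
such that \eqref{eq:est1} fails for every $T\in[1-\delta,1+\delta]$ and every
smooth wave map on $\Omega_T$ with the corresponding data.
\end{prop}

\begin{proof}
Let $\chi_0\in C_c^\infty(\B^3_1)$ be radial and equal to $1$ on $\B^3_{1/2}$.
Set $\chi_k:=\chi_0(2^k.)$ and $\chi:=\frac1n\sum_{k=1}^n\chi_k$. For $k\leq l$,
\[
|(\chi_k,\chi_l)_{\dot H^{3/2}}|\leq\|\chi_k\|_{\dot H^2}\|\chi_l\|_{\dot H^1}
\lesssim2^{(k-l)/2},
\]
and so $\|\chi\|_{H^{3/2}(\R^3)}\lesssim n^{-1/2}$. Put $b:=2^{-n-1}$ and, for
$0<a<b/4$, let $\eta:=\chi-\chi(./a)$. Then $\eta$ vanishes near $0$ and equals
$1$ for $a\leq|x|\leq b$. Since $\dot H^{3/2}(\R^3)$ is dilation invariant,
$\|\eta\|_{H^{3/2}(\R^3)}\lesssim n^{-1/2}$ uniformly in $a$. Define
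\[
(f,g):=(1-\eta)u_*^1[0]+\big(\pi\eta/|x|,0\big).
\]
These functions are smooth, and
\[
|x|\,\big[(f,g)-u_*^1[0]\big]
=\eta\,\Big(\pi-2\arctan|x|,\ -\frac{2|x|}{1+|x|^2}\Big).
\]
Both entries in parentheses lie in $H^2(\B^3_2)$ and hence are multipliers on
$H^s(\B^3_2)$ for $0\leq s\leq2$. We fix $n$ so large that the smallness
condition holds for all $a$.

On the shell $a\leq|x|\leq b$, the data are those of the constant map to the
south pole. By finite speed of propagation, $U$ equals the south pole for
$a\leq t\leq b/4$ and $2t\leq|x|\leq3t$. This region lies in $\{|x|<T-t\}$,
where $U_*^T$ takes values in the northern hemisphere. Hence $|U-U_*^T|\geq1$
there, and the integral in \eqref{eq:est1} is at least a constant times
$\int_a^{b/4}t^{-1}dt$. This exceeds $\delta^2$ for small $a$.
\end{proof}

\end{document}
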